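\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\UU}{{\mathscr U}}
\newcommand{\EE}{{\mathscr E}}
\newcommand{\Leb}{\mathfrak{m}}
\newcommand{\sinc}{\mathrm{sinc}}
\newcommand{\Wi}{\mathrm{A}}
\newcommand{\sd}{$\Sigma\Delta$ }

\begin{document}

\title[The Limits of Accuracy in \sd Quantization]
{The Limits of Accuracy in \sd Quantization:\\
Branching Orbits and an Exact Criterion for the Rate of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all the rates of convergence that are possible when a coarsely quantized sequence is decoded by convolution with kernels of length $M$. For nondecreasing $a$, a single encoder can have uniform error $O(e^{-a(M)})$ if and only if $\sum_M (a(M)/M)^2<\infty$. When the series converges, a one-bit \sd scheme of infinite order attains this rate for all input sequences in a given compact subinterval of $(0,1)$. When it diverges, no bounded integer sequence attains it for even one irrational constant, whatever kernels are used.
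\par
For bandlimited signals oversampled by a factor $\lambda$, the corresponding criterion is $\int^\infty a(\lambda)\lambda^{-2}\,\dif\lambda<\infty$. In particular, no fixed modulator is exponentially accurate. We also prove lower bounds for the mean square error. Even if the encoder is redesigned for each $M$, the best accuracy for constant inputs is $\exp(-M^{1/2+o(1)})$.
\end{abstract}

\maketitle

\section{Introduction}

An oversampled analog-to-digital converter turns an input $x$ into a sequence $q$ with very few possible values, often just $0$ and $1$. The input is recovered by local averaging. Thao and G\"unt\"urk \cite{TG} formulate this as an abstract problem: find an encoder $x\mapsto q$, and kernels $\phi_M$ of total weight one whose length is proportional to $M$, such that
\begin{equation}\label{goal}
(x-q)*\phi_M\longrightarrow 0\qquad\mbox{uniformly, as } M\to\infty .
\end{equation}
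The sequence $q$ is produced once, and the user buys accuracy by reading a longer window of it. They single out the rate of convergence in \eqref{goal} as a main question, and they study it for \sd schemes of a fixed order $m$ with constant input. In this paper we answer the question for the class of all encoders and all kernels.

\par
Let us recall what is known. A stable scheme of order $m$ has error $O(M^{-m})$ \cite{DD}, and in several situations a fractional power of $M$ can be gained \cite{G2,TG}. Faster decay has been obtained by changing the encoder with the window. Daubechies and DeVore \cite{DD} constructed stable one-bit schemes of every order, and G\"unt\"urk \cite{G1} found schemes whose $m$th state variable is bounded by $(Cm)^m$. With the order chosen suitably, the latter give the error $e^{-c\sqrt M}$ for kernels of length $M$. They also give the error $2^{-r\lambda}$ for bandlimited signals at oversampling ratio $\lambda$, where the kernel has infinite support. The constant $r$ was improved in \cite{DGK}.

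\par
The earlier lower bounds that we know of for general encoders are all exponentially small. A window of $M$ bits has $2^M$ values, so the worst case error is at least $c\,2^{-M}$. Calderbank and Daubechies \cite{CD} showed that translation invariance prevents this from being attained. Krahmer and Ward \cite{KW} sharpened the analogous entropy bound for bandlimited signals. These results leave open whether a finite window can give exponential accuracy, and whether one modulator can be exponentially accurate at every oversampling ratio.

\par
Our main result, Theorem \ref{main}, says that for a nondecreasing function $a$ the rate $O(e^{-a(M)})$ can be achieved in \eqref{goal} if and only if
\begin{equation}\label{criterion}
\sum_{M=1}^\infty\left(\frac{a(M)}{M}\right)^2<\infty .
\end{equation}
For example, $\exp(-\sqrt M/\log^\gamma M)$ is possible exactly when $\gamma>1/2$. Sufficiency is proved with a causal one-bit scheme, the usual $\sinc^m$ kernels, and arbitrary input sequences. Necessity is proved for a single irrational constant, any finite number of levels, and kernels that may have arbitrary signs and may depend on the input. Thus one irrational number is as hard to encode as an arbitrary signal, and no algorithm attains a rate that greedy \sd quantization cannot.

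\par
The same method gives a criterion for bandlimited signals (Theorem \ref{wide}), which excludes exponential accuracy for any fixed modulator. It also gives a Denjoy--Carleman theorem for the state variables (Corollary \ref{DC}). The threshold $\gamma=1/2$ remains the same in the root mean square norm (Theorem \ref{mse}). Finally, Theorem \ref{fixedM} treats encoders that are designed for one value of $M$. There our lower bound is $\exp(-C\sqrt{M\log M})$, which for one-bit encoders leaves a factor $\sqrt{\log M}$ in the exponent undecided.

\par
The lower bounds do not come from counting. They come from the dynamics of the shift. A sequence that represents an irrational number cannot be periodic, so its orbit closure contains two points with the same past and different futures. Every good kernel nearly annihilates their difference. The generating function of this difference is therefore very small on certain sets, and Jensen's inequality limits the total amount of such smallness.

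\par
Several ingredients have a history. The existence of branching words is due to Morse and Hedlund \cite{MH}. Lower bounds near $z=1$ for power series with bounded coefficients were proved by Borwein, Erd\'elyi and K\'os \cite{BE,BEK}. Our Lemma \ref{key} adapts their method to arbitrary kernels and to many scales at once, using a tangent circle as in \cite{DOS,NP}. Borichev, Sodin and Weiss \cite{BSW} showed that a sufficiently deep spectral zero forces a finitely valued stationary process to be periodic, and we borrow one step of their proof. The greedy rule and its stability condition are taken from \cite{G1}. In \cite{G3}, G\"unt\"urk obtained the optimal rate for the Abel means of a single $\pm1$ sequence, a related problem in which the average is anchored at time zero. Our infinite product is modeled on the classical construction of non-quasianalytic functions.

\par
Sections \ref{basic} and \ref{construct} contain the construction. Sections \ref{branch} and \ref{cost} develop the obstruction. The two are combined in Section \ref{uniform}, and the mean square error is the subject of Section \ref{meansquare}.

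\subsection*{Some notation}
Sequences are indexed by $\ZZ$ and written with brackets. A sequence is \emph{causal} if it vanishes for $n<0$. Its generating function is then denoted by a capital letter, as in $\Phi(z)=\sum\phi[n]z^n$, and $\|\Phi\|_\Wi:=\|\phi\|_1$. We put $(\Delta v)[n]=v[n]-v[n{-}1]$.
\par
A \emph{kernel} is a real sequence $\phi\in\ell^1(\ZZ)$ with $\sum\phi[n]=1$. It has \emph{length $M$} if it is supported in $\{0,\dots,M-1\}$. Normalized Lebesgue measure on the unit circle is denoted by $\Leb$, and $\|\xi\|$ is the distance from a real number $\xi$ to $\ZZ$. Logarithms are natural. The constants implied by $\lesssim$ never depend on the running parameters $M$, $m$, $\lambda$.

\section{Greedy \sd quantization and measures of error}\label{basic}

Inputs $x[n]$ and outputs $q[n]$ are given for $n\ge1$ and are extended by zero. Let $H(z)=1-\sum_{j\ge1}h[j]z^j$ with $h\in\ell^1$. The \emph{greedy one-bit scheme} with noise transfer function $H$ starts from $v[n]=0$ for $n\le0$ and computes, for $n\ge1$,
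\begin{equation}\label{greedy}
\left\{
\begin{array}{rcl}
w[n]&=&x[n]+(h*v)[n],\\
q[n]&=&1 \mbox{ if } w[n]\ge\frac12,\ \mbox{ and } 0 \mbox{ otherwise},\\
v[n]&=&w[n]-q[n].
\end{array}\right.
\end{equation}
Thus $x-q=v-h*v$.

\par
Fix $0<\delta<\frac12$, and suppose that $x[n]\in[\delta,1-\delta]$ for $n\ge1$ and that
\begin{equation}\label{stab}
\|H\|_\Wi\le2+2\delta .
\end{equation}
If $|v|\le\frac12$ before time $n$, then $|(h*v)[n]|\le\frac12+\delta$. Hence $w[n]\in[-\frac12,\frac32]$ and $|v[n]|\le\frac12$. By induction, $\|v\|_\infty\le\frac12$.

\par
Let $u_m$ be the causal solution of $x-q=\Delta^mu_m$. Under \eqref{stab} we have
\begin{equation}\label{um}
\|u_m\|_\infty\le\tfrac12\,\big\|H/(1-z)^m\big\|_\Wi .
\end{equation}
Let $r_L$ be the kernel that equals $1/L$ on $\{0,\dots,L-1\}$, and let $\sinc^m_L$ be its $m$-fold convolution power. This is a nonnegative kernel of length $mL$. Since $\|\Delta r_L\|_1=2/L$,
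\begin{equation}\label{sincbound}
\big\|(x-q)*\sinc^m_L\big\|_\infty\le(2/L)^m\,\|u_m\|_\infty .
\end{equation}

\par
In the lower bounds, $x$ is a real number and $q$ is any bounded integer sequence, no matter how it was produced. We disregard transients and use the \emph{uniform error} and the \emph{mean square error}
\begin{align*}
\UU(x,q,\phi)&:=\limsup_{n\to\infty}\big|x-(q*\phi)[n]\big|,\\
\EE(x,q,\phi)&:=\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\big|x-(q*\phi)[n]\big|^2 .
\end{align*}
Note that $\EE\le\UU^2$. After adding the same integer to $x$ and to $q$, we may always assume that $q$ takes its values in $\{0,\dots,K\}$ for some $K\ge1$.

\section{Stable one-bit schemes of infinite order}\label{construct}

Given numbers $t_j\in[0,1]$ with a finite sum, define
\begin{equation}\label{product}
P(z):=\prod_j\frac{1-z}{1-(1-t_j)z},\qquad|z|<1 .
\end{equation}
Each factor with $t_j>0$ raises the order by one and has norm $2$, so multiplying the norms is of no use. Nevertheless, after one difference the whole product is a small perturbation. The following lemma is proved in the Appendix.

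\begin{lemma}\label{filter}
There is an absolute constant $C$ such that, with $\sigma=\sum t_j$,
$$\big\|(1-z)(P-1)\big\|_\Wi\le C\sigma^{3/4}e^{\sigma}.$$
\end{lemma}

\begin{theorem}\label{scheme}
For each $0<\delta<\frac12$ there is $\sigma_\delta\in(0,1]$ with the following property. Let $(t_j)$ be a finite or infinite sequence of positive numbers with $\sum t_j\le\sigma_\delta$. Then, for every input with values in $[\delta,1-\delta]$ and every set $J$ of $m$ indices, the greedy scheme with $H=(1-z)P$ satisfies
\begin{equation}\label{statebound}
\|u_m\|_\infty\le2\prod_{j\in J}t_j^{-1}.
\end{equation}
\end{theorem}

\begin{proof}
Choose $\sigma_\delta$ so that the bound in Lemma \ref{filter} is at most $2\delta$ for $\sigma\le\sigma_\delta$. Then \eqref{stab} holds. Let $P_J$ be the product \eqref{product} with the factors indexed by $J$ removed. We have
$$\frac{H(z)}{(1-z)^m}=(1-z)P_J(z)\prod_{j\in J}\frac1{1-(1-t_j)z}.$$
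The lemma gives $\|(1-z)P_J\|_\Wi\le2+2\delta\le3$, and the $j$th factor of the last product has norm $1/t_j$. Now apply \eqref{um}.
\end{proof}

\section{Irrationality implies branching orbits}\label{branch}

Let $q$ take values in $\{0,\dots,K\}$, and let $T$ be the left shift on the compact space $\{0,\dots,K\}^\ZZ$. Denote by $\Omega$ the set of limit points of $T^nq$ as $n\to\infty$. It is nonempty, compact and shift-invariant. Denote by $\nu$ any weak limit point of the measures $\frac1N\sum_{n=1}^N\delta_{T^nq}$. It is a shift-invariant probability measure. For every kernel $\phi$ of finite length,
\begin{equation}\label{transfer}
\sup_{\omega\in\Omega}\|x-\omega*\phi\|_\infty\le\UU(x,q,\phi),\qquad
\int\big|x-(\omega*\phi)[0]\big|^2\,\dif\nu(\omega)\le\EE(x,q,\phi).
\end{equation}

\par
A periodic sequence $\omega$ has a rational mean $\rho$, and the average of $x-\omega*\phi$ over a period is $x-\rho$ for every kernel $\phi$. Suppose that $x$ is irrational. If $\UU(x,q,\phi)$ can be made arbitrarily small by kernels of finite length, it follows that $\Omega$ contains no periodic point. If $\EE(x,q,\phi)$ can be made arbitrarily small, it follows that $\nu$ gives no mass to any of the countably many periodic orbits. We call such a measure \emph{aperiodic}.

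\begin{proposition}\label{pair}
If $\Omega$ contains no periodic point, then there are $\omega,\omega'\in\Omega$ such that $\omega[n]=\omega'[n]$ for all $n<0$ and $\omega[0]\ne\omega'[0]$.
\end{proposition}

\begin{proof}
Suppose that for some $N$ the values $\omega[-N],\dots,\omega[-1]$ determine $\omega[0]$ within $\Omega$. By shift invariance, every block of length $N$ determines all that follows it. Some block occurs twice in any $\omega\in\Omega$, so $\omega$ is eventually periodic. A limit of its shifts is then a periodic point of $\Omega$, which is excluded.
\par
Hence for each $N$ there are two points of $\Omega$ that agree on $[-N,-1]$ and differ at $0$. Compactness gives the result.
\end{proof}

For the mean square error we need to know how often branching occurs. Given an invariant probability measure $\nu$, draw a block on $[-N,-1]$ according to $\nu$. Then draw two extensions $\omega,\omega'$ of this block, independently, from the conditional distribution. Each of them has distribution $\nu$. Let $h_N$ be the probability that $\omega[0]\ne\omega'[0]$. The next proof follows an argument in \cite{BSW}.

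\begin{proposition}\label{often}
If $\nu$ is aperiodic, then $\sum h_N=\infty$. In particular, $h_N\ge N^{-2}$ for infinitely many $N$.
\end{proposition}

\begin{proof}
Let $f_N$ predict the most likely symbol from the preceding $N$ symbols. For a probability vector $(p_i)$ we have $1-\max p_i\le1-\sum p_i^2$. Therefore $f_N$ errs with probability at most $h_N$.
\par
Suppose that $\sum_{N\ge N_0}h_N<1$. By stationarity, with positive probability
$$\omega[N]=f_N(\omega[0],\dots,\omega[N{-}1])\qquad\mbox{for all }N\ge N_0 .$$
Only finitely many one-sided sequences satisfy these equations. So for one of them, say $\alpha$, the set $\{\omega:\omega|_{[0,\infty)}=\alpha\}$ has positive measure. By Poincar\'e recurrence, almost every point of this set returns to it under $T^{-n}$ for arbitrarily large $n$. Then $\alpha$ is periodic, and so is every such point. This contradicts the aperiodicity of $\nu$.
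\end{proof}

\section{The cost of a branching}\label{cost}

We need a Remez inequality on the circle. It is known \cite{Er}, and we include a short proof.

\begin{lemma}\label{remez}
Let $Q$ be a polynomial of degree at most $M$ with $\max_{|u|=1}|Q(u)|\ge1$. Then for $0<s\le M$,
$$\Leb\big\{u:|Q(u)|\ge e^{-s}\big\}\ge\frac s{9M}.$$
\end{lemma}

\begin{proof}
By scaling and rotation we may assume that the maximum equals $1$ and is attained at $u=1$. Replacing each factor $u-\zeta$ with $|\zeta|<1$ by $1-\bar\zeta u$, we may also assume that all zeros satisfy $|\zeta|\ge1$. For such $\zeta$ and $0<\rho<1$,
$$|\rho-\zeta|^2-\rho^2|1-\zeta|^2=(1-\rho)\big((1+\rho)|\zeta|^2-2\rho\,\mathrm{Re}\,\zeta\big)\ge0 .$$
Thus $|Q(\rho)|\ge\rho^M$. Take $\rho=e^{-s/(2M)}$, so that $\log|Q(\rho)|\ge-s/2$.
\par
Let $E$ be the set in the statement, and let $\kappa$ be its harmonic measure at $\rho$. Subharmonicity gives $\log|Q(\rho)|\le-s(1-\kappa)$, so $\kappa\ge\frac12$. The Poisson kernel at $\rho$ is at most $(1+\rho)/(1-\rho)=\coth(s/(4M))$. Hence $\Leb(E)\ge\frac12\tanh(s/(4M))\ge s/(9M)$.
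\end{proof}

All our lower bounds rest on the next lemma. It says that suppressing a causal sequence by a factor $e^{-b}$ with a kernel of length $M$ costs about $b^2/M$. The costs at different scales add up, and their total is bounded.

\begin{lemma}\label{key}
Let $M_1,M_2,\dots$ be a finite or infinite sequence of positive integers with $M_{i+1}\ge2M_i$. Let $\phi_i$ be a kernel of length $M_i$, and let $b_i\ge0$. Suppose that $d$ is a causal sequence with $|d[0]|\ge1$ such that, for all $n\ge0$ and all $i$,
\begin{equation}\label{keyhyp}
|d[n]|\le B(n+1),\qquad\big|(d*\phi_i)[n]\big|\le Be^{-b_i}(n+1).
\end{equation}
Then
\begin{equation}\label{keyconc}
\sum_i\frac{\min(b_i,M_i)^2}{M_i}\le288\,\log(39B).
\end{equation}
\end{lemma}

\begin{proof}
The function $D(z)$ may be unbounded near every point of the unit circle. We therefore pass to a disc that touches the circle only at $1$. Put $z(u)=(1+3u)/4$. For $|u|\le1$,
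$$1-|z(u)|^2=\tfrac34\big(1-|u|^2\big)+\tfrac3{16}|1-u|^2 .$$
Hence $1-|z(u)|\ge|1-u|^2/11$, and $\sum_{n\ge0}(n+1)|z(u)|^n\le121\,|1-u|^{-4}$. Define
$$F(u):=\frac{(1-u)^4}{121B}\,D(z(u)),\qquad Q_i(u):=\Phi_i(z(u)).$$
Then $Q_i$ is a polynomial of degree less than $M_i$, and $Q_i(1)=1$. By \eqref{keyhyp}, on the closed unit disc without the point $1$,
\begin{equation}\label{Fbounds}
|F|\le1,\qquad|FQ_i|\le e^{-b_i}.
\end{equation}

\par
Since $z(-\frac13)=0$, we have $|F(-\frac13)|\ge(4/3)^4/(121B)\ge1/(39B)$. Let $W:=-\log|F|\ge0$ on the unit circle. The Poisson kernel at $-\frac13$ is at least $\frac12$. Jensen's inequality for the bounded analytic function $F$ therefore gives
\begin{equation}\label{jensen}
\int W\,\dif\Leb\le2\log(39B).
\end{equation}

\par
Put $c_i=\frac12\min(b_i,M_i)$, and let $0<s\le c_i$. Wherever $|Q_i|\ge e^{-s}$, the second bound in \eqref{Fbounds} gives $W\ge b_i-s\ge s$. By Lemma \ref{remez}, $\Leb\{W\ge s\}\ge s/(9M_i)$. For a given $s$, we use this with the first index $i$ for which $c_i\ge s$. Because the $M_i$ at least double,
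$$\Leb\{W\ge s\}\ge\frac s{18}\sum_{i:\,c_i\ge s}\frac1{M_i}\qquad\mbox{for all }s>0 .$$
Integration in $s$ yields $\int W\,\dif\Leb\ge\sum_ic_i^2/(36M_i)$. Together with \eqref{jensen}, this is \eqref{keyconc}.
\end{proof}

\begin{proposition}\label{budget}
Let $x$ be irrational, and let $q$ be a bounded integer sequence. Let $M_i$, $\phi_i$, $b_i$ be as in Lemma \ref{key}, and suppose that $\UU(x,q,\phi_i)\le Ce^{-b_i}$ for all $i$. Then $\sum_i\min(b_i,M_i)^2/M_i<\infty$.
\end{proposition}

\begin{proof}
If the $b_i$ are bounded, the series converges because $\sum1/M_i$ does. Otherwise $\Omega$ has no periodic point. Take $\omega,\omega'$ from Proposition \ref{pair} and put $d=\omega-\omega'$. This sequence is causal, $|d[0]|\ge1$, and $\|d\|_\infty\le K$. By \eqref{transfer}, $\|d*\phi_i\|_\infty\le2Ce^{-b_i}$. Lemma \ref{key} applies with $B=\max(K,2C)$.
\end{proof}

\section{Analysis of the uniform error}\label{uniform}

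\subsection{Kernels of finite length}

\begin{theorem}\label{main}
Let $a:\NN\to[0,\infty)$ be nondecreasing. The following are equivalent.
\begin{enumerate}
\item[(a)] $\sum_M(a(M)/M)^2<\infty$.
\item[(b)] For every $0<\delta<\frac12$ there are a greedy one-bit scheme, nonnegative kernels $\phi_M$ of length $M$, and a constant $C$, such that
$$\|(x-q)*\phi_M\|_\infty\le Ce^{-a(M)}$$
for all $M$ and all input sequences with values in $[\delta,1-\delta]$.
\item[(c)] There are an irrational number $x$, a bounded integer sequence $q$, and kernels $\phi_M$ of length $M$, such that $\UU(x,q,\phi_M)\lesssim e^{-a(M)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $a$ is nondecreasing, grouping the terms dyadically shows that (a) is equivalent to $\sum_ka(2^k)^2\,2^{-k}<\infty$.

\par
(a)$\Rightarrow$(b). Put $m_k=\lceil a(2^{k+1})\rceil+1$, so that $\sum m_k^2\,2^{-k}<\infty$. Choose $k_0$ with
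$$4e\sum_{k\ge k_0}m_k^2\,2^{-k}\le\sigma_\delta .$$
For $k\ge k_0$ we then have $m_k\le2^k$, and so $L_k:=\lfloor2^k/m_k\rfloor\ge2^{k-1}/m_k$. Let $(t_j)$ consist of $m_k$ copies of $2e/L_k$ for each $k\ge k_0$. Its sum is at most $\sigma_\delta$, and we use the scheme of Theorem \ref{scheme}.
\par
For $2^k\le M<2^{k+1}$ with $k\ge k_0$, take $\phi_M=\sinc^{m_k}_{L_k}$. By \eqref{sincbound} and \eqref{statebound},
$$\|(x-q)*\phi_M\|_\infty\le2\left(\frac2{L_k}\right)^{m_k}\left(\frac{L_k}{2e}\right)^{m_k}=2e^{-m_k}\le2e^{-a(M)}.$$
For the finitely many $M<2^{k_0}$, the kernel $r_M$ gives an error of at most $1$.

\par
(b)$\Rightarrow$(c). Apply the scheme to a constant irrational input.

\par
(c)$\Rightarrow$(a). Proposition \ref{budget} gives $\sum_k\min(a(2^k),2^k)^2\,2^{-k}<\infty$. Hence $a(2^k)\le2^k$ for all large $k$, and $\sum_ka(2^k)^2\,2^{-k}<\infty$.
\end{proof}

\noindent{\bf Notes:}
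\begin{enumerate}
\item There is an explicit bound at each scale. Let $q$ be a $0$--$1$ sequence from which an irrational $x$ can be recovered as in \eqref{goal}, at any rate at all. Lemma \ref{key} with one kernel and $B=2$ gives
$$\UU(x,q,\phi)>e^{-36\sqrt M}$$
for every kernel $\phi$ of length $M\ge1296$, because $288\log78<1296$.
\item The levels need not be integers. The proof of (c)$\Rightarrow$(a) applies to any finite real alphabet, provided $x$ is not a rational combination of the levels. One only has to divide $d$ by $d[0]$.
\item The square root is caused by the convolutional decoder. Choose powers of two $P_j\asymp j\log^2(j+1)$ with $\sum1/P_j\le1$, and choose disjoint arithmetic progressions with these differences. Write the $j$th binary digit of $x$ along the $j$th progression. Every window of length $M$ then determines $x$ to within $2^{-cM/\log^2M}$, but with weights that depend on the position of the window.
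\end{enumerate}

\subsection{Growth of the state variables}

The schemes of \cite{G1} achieve $\|u_m\|_\infty\le(Cm)^m$ for one prescribed order $m$. The next result shows that no scheme does so for all $m$, and it identifies the growth that is possible.

\begin{corollary}\label{DC}
Let $t_1\ge t_2\ge\dots>0$, and consider the bounds
\begin{equation}\label{DCbound}
\|u_m\|_\infty\lesssim(t_1\cdots t_m)^{-1},\qquad m=1,2,\dots
\end{equation}
If $\sum t_j<\infty$, then for each $0<\delta<\frac12$ some greedy one-bit scheme satisfies \eqref{DCbound} for all inputs with values in $[\delta,1-\delta]$. If $\sum t_j=\infty$, then there are no irrational $x$, bounded integer sequence $q$, and sequences $u_m$ that satisfy \eqref{DCbound} and $x-q[n]=(\Delta^mu_m)[n]$ for $n\ge1$.
\end{corollary}

\begin{proof}
If $\sum t_j<\infty$, apply Theorem \ref{scheme} to the numbers $\min(t_j,\tau)$ with $\tau$ small. Only finitely many $t_j$ are altered, so the products change by a bounded factor.
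\par
Conversely, suppose that $x$, $q$ and $u_m$ exist. For $m=2^i$ put $L_i=\lceil2e/t_m\rceil$ and $M_i=mL_i$, so that $M_{i+1}\ge2M_i$. Since $t_1\cdots t_m\ge t_m^m$, the estimate \eqref{sincbound} gives $\UU(x,q,\sinc^m_{L_i})\lesssim e^{-m}$. By Proposition \ref{budget}, $\sum2^i/L_i<\infty$. Therefore $\sum2^it_{2^i}<\infty$, and so $\sum t_j<\infty$.
\end{proof}

\subsection{Kernels of infinite support and bandlimited signals}

Fix $\lambda_0>1$. We say that kernels $\phi_\lambda$, $\lambda\ge\lambda_0$, have \emph{width $\lambda$} if, for some constant $R$,
\begin{equation}\label{width}
\sum_n\Big(1+\frac{|n|}\lambda\Big)\big|\phi_\lambda[n]\big|\le R .
\end{equation}
The main example is $\phi_\lambda[n]=\lambda^{-1}\varphi(n/\lambda)$. Here $\varphi$ is a real Schwartz function whose Fourier transform $\int\varphi(t)e^{-2\pi i\xi t}\,\dif t$ equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-\frac{\lambda_0}2,\frac{\lambda_0}2]$. We fix such a $\varphi$.

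\begin{theorem}\label{wide}
Let $a:[\lambda_0,\infty)\to[0,\infty)$ be nondecreasing.
\begin{enumerate}
\item Suppose that $\int_{\lambda_0}^\infty a(\lambda)\lambda^{-2}\,\dif\lambda<\infty$, and let $0<\delta<\frac12$. There is a greedy one-bit scheme, independent of $\lambda$, with the following property. If $X$ has spectrum in $[-\frac12,\frac12]$ and values in $[\delta,1-\delta]$, and $q$ is the output for the input $x[n]=X(n/\lambda)$, then
$$\limsup_{t\to\infty}\Big|X(t)-\frac1\lambda\sum_{n\ge1}q[n]\,\varphi\Big(t-\frac n\lambda\Big)\Big|\lesssim e^{-a(\lambda)},$$
uniformly in $X$.
\item Suppose that $\UU(x,q,\phi_\lambda)\lesssim e^{-a(\lambda)}$ for an irrational $x$, a bounded integer sequence $q$, and some kernels of width $\lambda$. Then the integral converges.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By the sampling theorem, $X(t)=\lambda^{-1}\sum_{n\in\ZZ}X(n/\lambda)\varphi(t-n/\lambda)$. The contribution of $n\le0$ tends to zero as $t\to\infty$. For the remaining terms we use the standard estimate, which follows from summation by parts and Bernstein's inequality (see \cite{DD} or \cite[Section 2]{DGK}):
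$$\Big|\frac1\lambda\sum_n(\Delta^mu_m)[n]\,\varphi\Big(t-\frac n\lambda\Big)\Big|\le\|u_m\|_\infty\,\|\varphi\|_{L^1}\Big(\frac{\pi\lambda_0}\lambda\Big)^m,\qquad m\ge1 .$$
Put $m_k=\lceil a(2^{k+1})\rceil+1$, so that $\sum m_k2^{-k}<\infty$. Let $(t_j)$ consist of $m_k$ copies of $e\pi\lambda_02^{-k}$ for each $k\ge k_0$, where $k_0$ is so large that $\sum t_j\le\sigma_\delta$. For $2^k\le\lambda<2^{k+1}$ with $k\ge k_0$, Theorem \ref{scheme} bounds the error by $2\|\varphi\|_{L^1}e^{-m_k}$. For $\lambda<2^{k_0}$ the error is bounded by a constant.

\par
(2) We reduce to kernels of finite length. Let $y[n]=x-q[n]$ for $n\in\ZZ$, and let $\psi=\delta_0-\phi_\lambda$, where $\delta_0$ is the unit impulse. We have $\|r_L-r_L[\,\cdot-n]\|_1\le2|n|/L$ and $R\ge1$. Hence \eqref{width} gives
$$\|\psi*r_L\|_1\le2R\lambda/L,\qquad\|\psi\|_1\le2R .$$
Convolve the identity $\delta_0=\psi^{*m}+\phi_\lambda*\sum_{j<m}\psi^{*j}$ with $y*\sinc^m_L$. This yields
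$$\UU(x,q,\sinc^m_L)\le(2R\lambda/L)^m\|y\|_\infty+(2R)^m\,\UU(x,q,\phi_\lambda).$$
For $\lambda=2^i\ge\lambda_0$, choose
$$L_i=\lceil2eR\rceil\,2^i,\qquad m_i=1+\big\lfloor a(2^i)/\log(2eR)\big\rfloor .$$
Then both terms are $O(e^{-m_i})$. Proposition \ref{budget} with $M_i=m_iL_i$ and $b_i=m_i$ gives $\sum m_i/L_i<\infty$. Thus $\sum a(2^i)2^{-i}<\infty$, and the integral converges.
\end{proof}

\noindent{\bf Note:} A modulator that does not depend on $\lambda$ produces the same output from a constant signal at every sampling rate. By part (2), its error cannot be $O(e^{-c\lambda})$, or even $O(e^{-c\lambda/\log\lambda})$. So the dependence on $\lambda$ in the schemes of \cite{G1,DGK} is unavoidable. By part (1), a fixed modulator can reach $O(\exp(-\lambda/\log^{1+\epsilon}\lambda))$.

\section{Analysis of the mean square error}\label{meansquare}

A small mean square error permits large errors at rare times, and a branching may occur at just such a time. We handle this with the following consequence of Chebyshev's inequality. If $(y[n])$ is a stationary process with second moment at most $\varepsilon^2$, then for every $t$ and every $\eta>0$,
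\begin{equation}\label{cheb}
\mathrm{Prob}\big\{|y[t+n]|>\eta(n+1)\mbox{ for some }n\ge0\big\}\le2\varepsilon^2/\eta^2 .
\end{equation}

\subsection{One encoder for all window lengths}

\begin{theorem}\label{mse}
Let $a:\NN\to[0,\infty)$ be nondecreasing, and let $\phi_M$ be kernels of length $M$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $\EE(x,q,\phi_M)\lesssim e^{-2a(M)}$ for an irrational $x$ and a bounded integer sequence $q$;
\item[(ii)] $\int|x-(\omega*\phi_M)[0]|^2\,\dif\nu\lesssim e^{-2a(M)}$ for a real $x$ and an aperiodic invariant probability measure $\nu$ on $\{0,\dots,K\}^\ZZ$.
\end{enumerate}
Then
\begin{equation}\label{window}
\liminf_{N\to\infty}\sum_{\log^2N\le M\le N}\left(\frac{a(M)}M\right)^2<\infty .
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $a$ is unbounded. Then (i) implies (ii), by Section \ref{branch}. Let $N$ be a large integer with $h_N\ge N^{-2}$, as provided by Proposition \ref{often}. Let $(\omega,\omega')$ be the random pair that defines $h_N$. Put $b_k=a(2^k)/2$ and
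$$S=\{k\ge0:2^k\le N,\ a(2^k)\ge3\log N\}.$$

\par
For each $k\in S$, apply \eqref{cheb} with $t=0$ and $\eta=e^{-b_k}$ to the processes $x-\omega*\phi_{2^k}$ and $x-\omega'*\phi_{2^k}$. The exceptional events have total probability $O(N^{-3}\log N)$, which is less than $h_N$. So there is a pair that avoids all of them and has $\omega[0]\ne\omega'[0]$.

\par
For this pair let $d[n]=\omega[n]-\omega'[n]$ for $n\ge0$, and $d[n]=0$ for $n<0$. The two sequences agree on $[-N,-1]$. Hence $d*\phi_{2^k}$ and $(\omega-\omega')*\phi_{2^k}$ coincide at all $n\ge0$ when $k\in S$. Lemma \ref{key} applies with $B=2K$ and gives
$$\sum_{k\in S}\min(b_k,2^k)^2\,2^{-k}\le288\log(78K).$$

\par
Now consider the $k$ with $\frac12\log^2N\le2^k\le N$. If such a $k$ lies in $S$ and $N$ is large, the last inequality forces $b_k\le2^k$. The other such $k$ have $b_k<\frac32\log N$, and together they contribute at most $9$ to $\sum b_k^22^{-k}$. Thus $\sum a(2^k)^22^{-k}$ over this range is bounded in terms of $K$. Since $a$ is nondecreasing, this bounds the sum in \eqref{window} with $\lfloor N/2\rfloor$ in place of $N$.
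\end{proof}

\noindent{\bf Notes:}
\begin{enumerate}
\item For $a(M)=c\sqrt{M/\log M}$, the sum in \eqref{window} grows like $\log\log N$. In view of Theorem \ref{main}, the root mean square error $\exp(-\sqrt M/\log^\gamma M)$ is possible exactly when $\gamma>1/2$.
\item The conclusion \eqref{window} cannot be strengthened to \eqref{criterion} for all irrational $x$. For the first order scheme $q[n]=\lfloor nx\rfloor-\lfloor(n{-}1)x\rfloor$ one has $\EE(x,q,r_M)\le\|Mx\|$. For suitable Liouville numbers, this is below $e^{-2M}$ for infinitely many $M$.
\item Let $\mu$ be the spectral measure of a bounded integer-valued stationary process, after its mean $x$ is subtracted. Suppose that
$$\mu\big([-1/\lambda,1/\lambda]\big)\lesssim\exp(-c\lambda/\log\lambda).$$
Then almost every realization is periodic. Indeed, for integer $\lambda$ the kernel $\sinc^m_{2\lambda}$ has mean square error at most $\mu([-1/\lambda,1/\lambda])+4^{-2m}\mu(\TT)$. The choice $m=\lceil\lambda/\log\lambda\rceil$ gives $a(M)\gtrsim\sqrt{M/\log M}$. If the nonperiodic realizations had positive probability, conditioning on them would contradict case (ii). Theorem \ref{wide}(1) with a constant irrational input shows that $\log\lambda$ cannot be replaced by $\log^{1+\epsilon}\lambda$. The criterion of \cite{BSW} gives periodicity when the decay is $e^{-\beta\lambda}$ with $\beta$ sufficiently large.
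\end{enumerate}

\subsection{Encoders designed for one window length}

If $q$ may depend on $M$, it can be periodic, and there need not be any branching. We show that very high accuracy then forces the period to be short. Consequently only a small set of inputs can be served.

\begin{theorem}\label{fixedM}
There are absolute constants $M_0,C_0,C_1$ with the following property. Let $\phi$ be a kernel of length $M\ge M_0$, let $q$ take values in $\{0,\dots,M\}$, and let $x$ be real. Suppose that $\EE(x,q,\phi)\le\varepsilon^2$, where
$$0<\varepsilon\le\exp\big(-C_1\sqrt{M\log M}\big).$$
Then $x$ is within $\sqrt\varepsilon$ of a fraction whose denominator is at most $\exp(C_0\sqrt{M\log M})$.
\end{theorem}

\begin{proof}
In this proof a polynomial acts on sequences by convolution with its coefficients. For $\omega\in\{0,\dots,M\}^\ZZ$ put $y=x-\omega*\phi$. Let $L=\lfloor1/(8\varepsilon)\rfloor$, which exceeds $3M$. By \eqref{transfer} and \eqref{cheb}, we can fix an $\omega$ such that
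\begin{equation}\label{good}
|y[t+n]|\le\sqrt\varepsilon\,(n+1)\qquad\mbox{for all }-3M\le t\le L\mbox{ and }n\ge0 .
\end{equation}

\par
\emph{Step 1: an integer recurrence.} Siegel's lemma \cite[Lemma D.4.1]{HS} says that $k$ homogeneous linear equations in $2k$ unknowns, with integer coefficients bounded by $M$, have a nonzero integer solution bounded by $2kM$. We apply it with $k=M+1$. It gives a nonzero $A\in\ZZ[z]$ of degree at most $2M+1\le3M$ such that
$$A(1)=0,\qquad(A*\omega)[n]=0\ \mbox{ for }-M\le n<0,\qquad\|A\|_\Wi\le9M^3 .$$
The integer sequence $g=A*\omega$ is bounded by $B:=9M^4$. Since $A(1)=0$, we also have $g*\phi=-A*y$.

\par
We claim that $g$ vanishes on $[0,L]$. Otherwise let $n_0$ be the first point of this interval where it does not. Define a causal sequence by $d[n]=g[n_0+n]$ for $n\ge0$. As $g$ vanishes at the $M$ points before $n_0$, \eqref{good} gives
$$|(d*\phi)[n]|=|(A*y)[n_0+n]|\le B\sqrt\varepsilon\,(n+1),\qquad n\ge0 .$$
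Lemma \ref{key} with $b=\frac12\log(1/\varepsilon)$ yields $\min(b,M)^2\le288M\log(351M^4)$. This is false when $M_0$ and $C_1$ are large, which proves the claim.

\par
\emph{Step 2: dilating the recurrence.} We use a device of Kari and Szabados \cite{KS}. For large $M$ there are more than $3M$ primes $p$ with $B<p\le M^5$. Put $A_p(z)=A(z^p)$ and $D=3M^6$, so that $\deg A_p\le D$. We have $A_p\equiv A^p$ modulo $p$, and $A^p*\omega=A^{p-1}*g$ vanishes on $[D,L]$. On this interval $A_p*\omega$ is therefore divisible by $p$. It is also bounded by $B<p$, so it vanishes there.

\par
Let $G$ be the greatest common divisor of these $A_p$ in $\QQ[z]$. Write $G=\sum R_pA_p$. Reducing all but one of the $R_p$ modulo the remaining $A_p$, we can arrange that $\deg R_p\le2D$ for all $p$. Hence $G*\omega=0$ on $[3D,L]$.

\par
\emph{Step 3: the roots of $G$.} Let $N$ be the least common multiple of the orders of the roots of unity that are roots of $A$. Let $\theta\ne0$ be a root of $G$. Then $\theta^p$ is a root of $A$ for more than $\deg A$ primes $p$. Two of these powers coincide, so $\theta$ is a root of unity. It follows that $\theta^{pN}=1$ for two different primes $p$, and hence $\theta^N=1$. Therefore $G$ divides $z^D(1-z^N)^D$.

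\par
To estimate $N$, let $n_1,n_2,\dots$ be the distinct orders in its definition, and write $f$ for Euler's totient function. Cyclotomic polynomials are irreducible, so $\sum f(n_i)\le3M$. Each maximal prime power $r$ dividing $N$ divides some $n_i$, and we assign it to one such $n_i$. If $r\ne2$, then $f(r)\ge\max(2,r/2)$. So the sum of $f(r)$ over the $r\ne2$ assigned to $n_i$ is at most their product, which is at most $f(n_i)$. Thus the prime powers $r$ have sum at most $6M+2$.

\par
By Landau's theorem \cite{La}, pairwise coprime positive integers with sum at most $n$ have product $\exp(O(\sqrt{n\log n}))$. Therefore $N\le\exp(C_0\sqrt{M\log M})$, with $C_0$ absolute. Increasing $C_1$ if necessary, we have $L\ge M^8N$.

\par
\emph{Step 4: periodicity.} By Steps 2 and 3, $(1-z^N)^D*\omega$ vanishes on $[3D+DN,\,L-D]$. So on each residue class modulo $N$ within $[3D,L-D]$, the sequence $\omega$ is a polynomial of degree less than $D$. It takes at most $M+1$ values, and the class has more than $(M+1)D$ points. Hence this polynomial is constant, and $\omega$ has period $N$ on $[3D,L-D]$.

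\par
Average $y$ over $N$ consecutive points of $[3D+M,L-D]$. The result is $x-j/N$ for an integer $j$. By \eqref{good} with $n=0$, its absolute value is at most $\sqrt\varepsilon$.
\end{proof}

\begin{corollary}\label{best}
Fix $0<\delta<\frac12$, and let
$$E(M):=\inf_\phi\ \sup_{x\in[\delta,1-\delta]}\ \inf_q\ \UU(x,q,\phi),$$
where $\phi$ ranges over kernels of length $M$ and $q$ over $0$--$1$ sequences. There are $C,c_\delta>0$ such that, for all large $M$,
$$\exp\big(-C\sqrt{M\log M}\big)\le E(M)\le\exp\big(-c_\delta\sqrt M\big).$$
The same bounds hold with $\sqrt\EE$ in place of $\UU$.
\end{corollary}

\begin{proof}
Take $C>\max(C_1,4C_0)$ and $\varepsilon=\exp(-C\sqrt{M\log M})$. By Theorem \ref{fixedM}, the $x\in[0,1]$ for which some $q$ and $\phi$ give $\EE\le\varepsilon^2$ lie in a set of measure
$$O\Big(\sqrt\varepsilon\,\exp\big(2C_0\sqrt{M\log M}\big)\Big)=o(1).$$
This proves the lower bound in both norms.
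\par
The upper bound is a known consequence of \cite{G1}. It also follows from Theorem \ref{scheme} with $m$ copies of $\sigma_\delta/m$. For $L=\lceil2em/\sigma_\delta\rceil$, the kernel $\sinc^m_L$ has length $O(m^2/\sigma_\delta)$ and error at most $2e^{-m}$.
\end{proof}

\noindent{\bf Note:} For $M+1$ levels, Theorem \ref{fixedM} is sharp up to the constants. Take $\sigma=\frac12\log M$ and $m$ copies of $t=\sigma/m$, where $m=\lfloor c\sqrt{\sigma M}\rfloor$ with $c$ small. By Lemma \ref{filter}, $\|H\|_\Wi\le M/2$ for large $M$. Let $q[n]$ in \eqref{greedy} be the integer nearest to $w[n]$. Then inputs in $[M/4,3M/4]$ give outputs in $\{0,\dots,M\}$. The kernel $\sinc^m_L$ with $L=\lceil2e/t\rceil$ has length $M$, and by \eqref{um} and \eqref{sincbound} its error is at most $e^{-m}$.

\section{Further remarks}

Theorems \ref{main} and \ref{wide} settle the uniform error of a single encoder. The following questions are not answered by our results.

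\par 1. \textit{Can the logarithm in Corollary \ref{best} be removed?} We expect that it can. By Lemma \ref{key}, one-bit sequences with uniform error below $e^{-36\sqrt M}$ cannot branch when $M$ is large. What remains is to exclude isolated periodic orbits of very long period.

\par 2. \textit{What are the best constants for encoders that depend on the window?} Our criteria do not change when $a$ is multiplied by a constant. They therefore say nothing about the best $c_\delta$ in Corollary \ref{best}, or about the best exponent $r$ studied in \cite{DGK,KW}.

\par 3. \textit{Is \eqref{criterion} necessary in mean square for almost every $x$?} Theorem \ref{mse} leaves room only for series that diverge extremely slowly or along very sparse scales.

\par 4. \textit{What is the criterion for digital halftoning?} On $\ZZ^2$, a branching pair agrees on a half-plane. Its difference may oscillate along the boundary line, and Lemma \ref{key} no longer applies directly.

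\appendix
\section{Proof of Lemma \ref{filter}}

The product \eqref{product} converges locally uniformly in the unit disc, so its coefficients are limits of those of the partial products. By Fatou's lemma it suffices to treat a finite product.

\par
Let $F_t(z)=(1-z)/(1-(1-t)z)$. Then
$$F_t(z)-1=\frac{-tz}{1-(1-t)z},\qquad F_t'(z)=\frac{-t}{(1-(1-t)z)^2}.$$
For $|z|=1$ we have
$$|1-(1-t)z|^2=t^2+(1-t)|1-z|^2\ge(1-t/2)^2|1-z|^2 .$$
Hence, on the circle and for $0\le t\le1$,
$$|F_t|\le e^t,\qquad|F_t-1|\le\frac{2t}{|1-z|},\qquad|F_t'|\le\frac{4t}{|1-z|^2}.$$
Telescoping and the product rule give
$$|P|\le e^\sigma,\qquad|P-1|\le\frac{2\sigma e^\sigma}{|1-z|},\qquad|P'|\le\frac{4\sigma e^\sigma}{|1-z|^2}.$$
Put $g(\xi)=e^{-\sigma}(1-z)(P(z)-1)$ with $z=e^{2\pi i\xi}$. With absolute constants,
\begin{equation}\label{gbounds}
|g(\xi)|\lesssim\min(\|\xi\|,\sigma),\qquad|g'(\xi)|\lesssim\sigma/\|\xi\| .
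\end{equation}

\par
Let $h>0$ and $w\ge2h$. Use the first bound in \eqref{gbounds} where $\|\xi\|\le w$, and the second elsewhere. This gives
$$\int_\TT|g(\xi+h)-g(\xi)|^2\,\dif\xi\lesssim w\min(w,\sigma)^2+\frac{h^2\sigma^2}w .$$
If $\sigma\ge4h$, take $w=\sqrt{h\sigma}$. Otherwise take $w=2h$. In both cases the right side is $O((h\sigma)^{3/2})$.

\par
Now let $h=2^{-k-2}$ with $k\ge0$. For $2^k\le n<2^{k+1}$ we have $|e^{2\pi inh}-1|\ge\sqrt2$. The Cauchy--Schwarz inequality and Parseval's identity yield
$$\sum_{2^k\le n<2^{k+1}}|\hat g[n]|\lesssim2^{k/2}\big(\sigma2^{-k}\big)^{3/4}=\sigma^{3/4}\,2^{-k/4}.$$
Since $P$ is analytic and $P(0)=1$, we have $\hat g[n]=0$ for $n\le0$. Summing over $k$ completes the proof. \hfill$\Box$

\end{document}
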